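\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ep}{\epsilon}
\newcommand{\lt}{\rightsquigarrow}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Regionally proximal relation of order $d$]{An elementary proof that
the regionally proximal relation of order $d$ is an equivalence relation
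for minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05; 37B20}
\keywords{Regionally proximal relation; minimal systems; dynamical
parallelepipeds; nilfactors}

\begin{abstract}
By reducing a dynamical parallelepiped to one with a single exceptional
vertex, and applying the pigeonhole principle at that vertex, we give a
short proof of the theorem of Shao and Ye that $\RP^{[d]}$ is an
equivalence relation for every minimal system. The proof uses only
continuity and compactness. It needs no enveloping semigroups,
ultrafilters, invariant measures or structure theory.

The same argument gives their description of the minimal sets of the face
group, the lifting of $\RP^{[d]}$ through factor maps, and their
combinatorial consequence. It also applies to minimal actions of
commutative semigroups.
\end{abstract}

\maketitle

\section{Introduction}

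The relations studied here were suggested by ergodic theory, and they extend
a classical notion of topological dynamics. We recall both sources.

\subsection{Background in ergodic theory}
Host and Kra \cite{HK} and Ziegler \cite{Z} proved that the averages
$$\frac1N\sum_{n=0}^{N-1}f_1(T^nx)f_2(T^{2n}x)\cdots f_d(T^{dn}x)$$
converge in $L^2$, by showing that they are controlled by factors which are
inverse limits of nilsystems. In \cite{HK} these factors are built from
measures on parallelepipeds. This raised the question of finding the
nilfactors of a topological system from its parallelepipeds.

\subsection{Background in topological dynamics}
The following relation was introduced for that purpose by Host and Maass
\cite{HM} for $d=2$, and by Host, Kra and Maass \cite{HKM} in general. We
write $[d]=\{1,\ldots,d\}$, and $\bn\cdot\ep=\sum_{i\in\ep}n_i$ for
$\bn\in\Z^d$ and $\ep\subset[d]$.

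\begin{de}\label{def-RP}
Let $T$ be a homeomorphism of a compact metric space $(X,\rho)$ and let
$d\ge1$. The \emph{regionally proximal relation of order $d$}, written
$\RP^{[d]}$ or $\RP^{[d]}(X)$, consists of the pairs $(x,y)$ with the
following property. For every $\delta>0$ one can find $x',y'\in X$ and
$\bn\in\Z^d$ with $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and
$$\rho(T^{\bn\cdot\ep}x',T^{\bn\cdot\ep}y')<\delta
\quad\text{for all nonempty }\ep\subset[d].$$
\end{de}

This relation is reflexive, symmetric, closed and invariant. The difficulty
is to prove that it is transitive when $(X,T)$ is minimal. For $d=1$ this
goes back to Veech \cite{V}, with other proofs by Ellis and Keynes \cite{EK}
and McMahon \cite{Mc}. For general $d$ it was proved in \cite{HKM} for distal
systems, and by Shao and Ye \cite{SY} for all minimal systems.

The proof in \cite{SY} has two parts. First, the structure theorem for
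minimal flows is used to show that constant parallelepipeds are minimal
points for the face group. Second, a computation in an Ellis group shows that
each vertex lies under only one minimal set. Glasner \cite{G}, and
independently Akin, replaced the first part by an argument with minimal
idempotents; the second part is retained in \cite{G}. Glasner, Gutman and Ye
\cite{GGY} extended this enveloping semigroup proof to arbitrary groups.

More recently, \'Alvarez and Donoso \cite{AD} deduced the theorem from its
distal case, using the universal minimal system and the $\tau$-topology; see
also \cite{A}. Blahodatna, Detmold, Glasscock and Le \cite{BDGL} treated the
case $d=1$ for commutative semigroups, following the ideas of \cite{GGY} with
ultrafilters. Every earlier proof for general $d$ that we know relies on the
algebra of an enveloping semigroup or of its ultrafilter counterpart.

\subsection{Main results}
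We give a proof of the following theorem which uses nothing beyond the
extraction of convergent subsequences.

\begin{thm}[Shao--Ye]\label{intro}
Let $(X,T)$ be a minimal system and $d\ge1$. Then $\RP^{[d]}(X)$ is a closed
invariant equivalence relation, and
$(\pi\times\pi)(\RP^{[d]}(X))=\RP^{[d]}(Y)$ for every factor map
$\pi:X\to Y$.
\end{thm}

No outside result is used in the proof. We quote one theorem, from
\cite{HKM}, and only for the purpose it serves in \cite{SY}: to recognize the
quotient $X/\RP^{[d]}$ as an inverse limit of nilsystems.

As in \cite{SY}, everything follows from one fact: face transformations can
move any parallelepiped arbitrarily close to a constant one
(Theorem~\ref{main1}). The new point is that it suffices to prove this for
\emph{corners} $(x,\ldots,x,c)$, and that for corners both parts of the
earlier proofs become elementary. Lemma~\ref{return} replaces the structure
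theorem, or the minimal idempotents, by the pigeonhole principle.
Lemma~\ref{enter} replaces the Ellis group by a comparison of two points which
differ in one coordinate.

Several ingredients are borrowed. Lemma~\ref{criterion} is from \cite{HKM}.
The statements in Section~\ref{sec-main}, and the way they are deduced from
Theorem~\ref{main1}, follow \cite{SY}. Making the faces constant one after
another is a device from \cite[Section 6]{SY}, where it is used for lifting
once Theorem~\ref{main1} is known; we move it into the induction. Exchanging
the lower face of a parallelepiped, as in Lemma~\ref{enter}, is an idea from
\cite[Lemma 5.1]{SY}. The pigeonhole argument is in the spirit of the proof of
multiple recurrence by Furstenberg and Weiss \cite{FW}.

\subsection{Organization of the paper}
Section~\ref{sec-pre} fixes the notation. In Section~\ref{sec-main} we state
the results and derive transitivity from Theorem~\ref{main1}, which is proved
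in Section~\ref{sec-min}. Section~\ref{sec-lift} treats lifting, and
Section~\ref{sec-appl} gives the combinatorial consequence and the extension
to other actions.

\section{Preliminaries}\label{sec-pre}

\subsection{Topological dynamical systems}
By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a compact metric
space $X$. It is \emph{minimal} if all its orbits are dense. A \emph{factor
map} $\pi:(X,T)\to(Y,T)$ is a continuous surjection commuting with $T$. The
relation $R_\pi=\{(x,x'):\pi x=\pi x'\}$ and the diagonal $\Delta_X$ are
closed and invariant under $T\times T$.

\subsection{Cubes and faces}
The subsets $\ep\subset[d]$ are the \emph{vertices} of the $d$-dimensional
cube, and $X^{[d]}$ is the space of families
$\bx=(x_\ep)_{\ep\subset[d]}$ of points of $X$. For $j\in[d]$ the
\emph{lower} and \emph{upper faces} in direction $j$ are
$$L_j=\{\ep:j\notin\ep\},\qquad U_j=\{\ep:j\in\ep\}.$$
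Deleting the index $j$ identifies each of them with the cube of dimension
$d-1$.

We list the coordinates on $L_d$ before those on $U_d$, so that
$X^{[d]}=X^{[d-1]}\times X^{[d-1]}$. The first coordinate of $\bx$ is
$x_\emptyset$ and the last is $x_{[d]}$. We also write
$\bx=(x_\emptyset,\bx_*)$. The point with all coordinates equal to $x$ is
$x^{[d]}=(x,x^{[d]}_*)$.

\subsection{Dynamical parallelepipeds}
For $\bn\in\Z^d$ and $\bx\in X^{[d]}$ put
$$T^{\bn}\bx=(T^{\bn\cdot\ep}x_\ep)_{\ep\subset[d]}.$$
These maps form the \emph{face group} $\F^{[d]}$. The orbit closure of $\bx$
under this group is $\overline{\F^{[d]}}(\bx)$, and we abbreviate
$$\bx\lt\by\quad\Longleftrightarrow\quad\by\in\overline{\F^{[d]}}(\bx).$$
The set of \emph{parallelepipeds} of dimension $d$ is
$$\Q^{[d]}=\Q^{[d]}(X)=\overline{\{T^{\bn}z^{[d]}:\bn\in\Z^d,\ z\in X\}},$$
and $\Q^{[d]}[x]=\{\bx\in\Q^{[d]}:x_\emptyset=x\}$. We shall use three
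immediate properties.

\begin{enumerate}
\item[(P1)] The relation $\lt$ is transitive. If $\bx\in\Q^{[d]}[x]$ and
$\bx\lt\by$, then $\by\in\Q^{[d]}[x]$.
\item[(P2)] If $(a,\bx_*)\lt(a,\by_*)$, then $(b,\bx_*)\lt(b,\by_*)$ for
every $b\in X$. Indeed, $T^{\bn}$ does not move the first coordinate.
\item[(P3)] For $d\ge2$, the restrictions of a point of $\Q^{[d]}$ to $L_j$
and $U_j$ belong to $\Q^{[d-1]}$. Indeed, for $T^{\bn}z^{[d]}$ they are
$T^{\bn'}z^{[d-1]}$ and $T^{\bn'}(T^{n_j}z)^{[d-1]}$, where $\bn'$ is $\bn$
without its $j$-th entry.
\end{enumerate}

\begin{lem}[{\cite[Lemma 3.3]{HKM}}]\label{criterion}
Let $(X,T)$ be minimal. Then $(x,y)\in\RP^{[d]}$ if and only if
$(x,\ba_*,y,\ba_*)\in\Q^{[d+1]}$ for some $\ba_*\in X^{2^d-1}$.
\end{lem}

\begin{proof}
We have $T^{(\bn,m)}z^{[d+1]}=(T^{\bn}z^{[d]},T^{\bn}(T^mz)^{[d]})$, and by
minimality the pairs $(z,T^mz)$ are dense in $X\times X$. So $\Q^{[d+1]}$ is
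the closure of the set of points
$$\big(T^{\bn}(x')^{[d]},\,T^{\bn}(y')^{[d]}\big),
\qquad x',y'\in X,\ \bn\in\Z^d.$$
By compactness, Definition~\ref{def-RP} says exactly that this closure
contains a point of the form $(x,\ba_*,y,\ba_*)$.
\end{proof}

\subsection{Nilsystems}
A \emph{basic $d$-step nilsystem} is a translation on $N/\Gamma$, where $N$ is
a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup.
An inverse limit of minimal basic $d$-step nilsystems is called a
\emph{system of order $d$}. The next result is needed only in
Theorem~\ref{nil}.

\begin{thm}[{\cite[Theorem 1.2]{HKM}}]\label{HKM}
A minimal system $(X,T)$ is of order $d\ge1$ if and only if
$(x,y^{[d+1]}_*)\in\Q^{[d+1]}$ holds only for $x=y$.
\end{thm}

\section{Main results}\label{sec-main}

\subsection{$\F^{[d]}$-minimal sets in $\Q^{[d]}$}

\begin{thm}\label{main1}
Let $(X,T)$ be minimal, $d\ge1$ and $x\in X$. Then
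$$\bx\lt x^{[d]}\quad\text{for every }\bx\in\Q^{[d]}[x].$$
\end{thm}

The proof is in Section~\ref{sec-min}. By the theorem, every nonempty closed
$\F^{[d]}$-invariant subset of $\Q^{[d]}[x]$ contains
$\overline{\F^{[d]}}(x^{[d]})$. Thus $\overline{\F^{[d]}}(x^{[d]})$ is
minimal, and it is the only minimal subset of $\Q^{[d]}[x]$. These are the two
assertions of \cite[Theorem 3.1]{SY}.

\subsection{$\RP^{[d]}$ is an equivalence relation}

\begin{thm}\label{main2}
Let $(X,T)$ be minimal and $d\ge1$. For $x,y\in X$ the following are
equivalent:
\begin{enumerate}
\item $(x,y)\in\RP^{[d]}$;
\item $(x,y^{[d+1]}_*)\in\Q^{[d+1]}$;
\item $x^{[d+1]}\lt(x,y^{[d+1]}_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
By (P1), (3) implies (2), and by Lemma~\ref{criterion}, (2) implies (1).

Assume (1). Since $\RP^{[d]}$ is symmetric, Lemma~\ref{criterion} gives a
point $(y,\ba_*,x,\ba_*)\in\Q^{[d+1]}$. Its upper face $(x,\ba_*)$ lies in
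$\Q^{[d]}[x]$, so by Theorem~\ref{main1} there are $\bn_k\in\Z^d$ with
$T^{\bn_k}(x,\ba_*)\to x^{[d]}$. Then
$$T^{(\bn_k,0)}(y,\ba_*,x,\ba_*)\to(y,x^{[d+1]}_*),$$
so this limit lies in $\Q^{[d+1]}[y]$. By Theorem~\ref{main1} again,
$(y,x^{[d+1]}_*)\lt(y,y^{[d+1]}_*)$. Changing the first coordinate to $x$ by
(P2), we get (3).
\end{proof}

\begin{thm}\label{main3}
If $(X,T)$ is minimal, then $\RP^{[d]}$ is a closed invariant equivalence
relation for every $d\ge1$.
\end{thm}

\begin{proof}
Only transitivity is in question. If $(x,y),(y,z)\in\RP^{[d]}$, then
Theorem~\ref{main2} and (P2) give
$$x^{[d+1]}\lt(x,y^{[d+1]}_*)\lt(x,z^{[d+1]}_*).$$
Hence $(x,z)\in\RP^{[d]}$ by Theorem~\ref{main2}.
\end{proof}

\subsection{Maximal nilfactors}

\begin{thm}\label{lifting}
Let $\pi:(X,T)\to(Y,T)$ be a factor map of minimal systems and $d\ge1$. Then
$(\pi\times\pi)(\RP^{[d]}(X))=\RP^{[d]}(Y)$. More precisely, if
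$(y_1,y_2)\in\RP^{[d]}(Y)$, then for every $x_1\in\pi^{-1}(y_1)$ there is
$x_2\in\pi^{-1}(y_2)$ with $(x_1,x_2)\in\RP^{[d]}(X)$.
\end{thm}

This is proved in Section~\ref{sec-lift}. Together with Theorem~\ref{main3} it
gives Theorem~\ref{intro}.

\begin{thm}\label{nil}
Let $\pi:(X,T)\to(Y,T)$ be a factor map of minimal systems. Then $Y$ is of
order $d$ if and only if $\RP^{[d]}(X)\subset R_\pi$. In particular
$X/\RP^{[d]}(X)$ is the largest factor of $X$ of order $d$.
\end{thm}

\begin{proof}
By Theorems~\ref{HKM} and~\ref{main2}, $Y$ is of order $d$ exactly when
$\RP^{[d]}(Y)=\Delta_Y$. By Theorem~\ref{lifting} this means
$\RP^{[d]}(X)\subset R_\pi$. The quotient is a factor by Theorem~\ref{main3}.
\end{proof}

\section{$\F^{[d]}$-minimal sets in $\Q^{[d]}$}\label{sec-min}

In this section $(X,T)$ is minimal, and we prove Theorem~\ref{main1}.

\subsection{Idea of the proof}
Take $d=2$ and a parallelepiped with first coordinate $x$. The maps
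$T^{(n,0)}$ bring its second coordinate to $x$, and then the maps $T^{(0,n)}$
bring its third coordinate to $x$. We arrive at a corner $(x,x,x,c)$.

The last coordinate cannot be moved alone, but the last two can be moved
together by $T\times T$. So it is enough to bring these two coordinates close
to each other. Suppose that the corner was obtained from $x^{[2]}$ by a
sequence of face transformations. Applying that sequence again and again
produces corners $(x,x,x,c_i)$, and all the pairs $(c_i,c_j)$ with $i<j$ can
then be reached in the last two coordinates. By compactness, some of these
pairs are arbitrarily close to the diagonal. A second short argument reduces
an arbitrary corner to one of this kind.

The dimension plays a role only in the reduction to corners, with which we
begin.

\subsection{Flattening a face}

\begin{lem}\label{flatten}
Let $d\ge2$ and suppose that Theorem~\ref{main1} holds in dimension $d-1$. Let
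$\bx\in\Q^{[d]}$, $j\in[d]$, and let $\Phi$ be $L_j$ or $U_j$. There is $\bz$
with $\bx\lt\bz$ and the following properties.
\begin{enumerate}
\item On $\Phi$ the point $\bz$ is constant, with value $x_\emptyset$ if
$\Phi=L_j$ and $x_{\{j\}}$ if $\Phi=U_j$.
\item Let $R\subset X\times X$ be closed and invariant, and $\ep\in L_j$. If
$(x_\ep,x_{\ep\cup\{j\}})\in R$, then $(z_\ep,z_{\ep\cup\{j\}})\in R$.
\item If $\bx$ is constant on a face $\Psi\in\{L_i,U_i\}$ with $i\ne j$, then
so is $\bz$.
\end{enumerate}
\end{lem}

We say that $\bz$ is obtained from $\bx$ by \emph{flattening} $\Phi$.

\begin{proof}
By (P3) and the hypothesis, a sequence of face transformations of dimension
$d-1$ takes the restriction of $\bx$ to $\Phi$, in the limit, to the constant
point described in (1). Insert $0$ as the $j$-th entry of each of the
corresponding vectors, to get $\bn_k\in\Z^d$. Let $\bz$ be a limit point of
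$T^{\bn_k}\bx$. Then (1) holds, and (2) holds because
$\bn_k\cdot\ep=\bn_k\cdot(\ep\cup\{j\})$.

The face $\Psi$ is a union of edges $\{\ep,\ep\cup\{j\}\}$. By (2) with
$R=\Delta_X$, the point $\bz$ has equal coordinates at the two ends of each of
these edges. One of the two ends is in $\Phi$, so (3) follows from (1).
\end{proof}

\subsection{Two lemmas on corners}
Fix $d\ge2$ and $x\in X$. Put $W=\overline{\F^{[d]}}(x^{[d]})$, and for
$c\in X$ write
$$\cor c=(x,\ldots,x,c)\in X^{[d]}.$$
Thus $\cor x=x^{[d]}$. For $a,b\in X$ and $t\in\Z$ we have
\begin{equation}\label{top}
T^{(0,\ldots,0,t)}(x^{[d-1]},a,\ldots,a,b)
=(x^{[d-1]},T^ta,\ldots,T^ta,T^tb).
\end{equation}

\begin{lem}\label{return}
If $\cor c\in W$, then $\cor c\lt x^{[d]}$.
\end{lem}

\begin{proof}
The set
$$R=\{(a,b)\in X\times X:\ \cor c\lt(x^{[d-1]},a,\ldots,a,b)\}$$
is closed, and by \eqref{top} it is invariant under $T\times T$. We must show
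that $(x,x)\in R$.

Choose $\bn_k\in\Z^d$ with $T^{\bn_k}x^{[d]}\to\cor c$, and put
$t_k=\bn_k\cdot[d]$. Let $c_0=x$ and $c_1=c$, so that $T^{t_k}c_0\to c_1$.
Along a subsequence $T^{t_k}c_1$ converges to some $c_2$, along a further
subsequence $T^{t_k}c_2$ converges to some $c_3$, and so on. Passing to the
diagonal subsequence, we have
$$T^{t_k}c_i\to c_{i+1}\quad(k\to\infty)\qquad\text{for all }i\ge0.$$

Since $T^{\bn_k\cdot\ep}x\to x$ for every $\ep\ne[d]$, it follows that
$T^{\bn_k}\cor{c_i}\to\cor{c_{i+1}}$. Hence $\cor c\lt\cor{c_j}$, that is
$(c_0,c_j)\in R$, for all $j\ge1$. Moreover, if $(c_i,c_j)\in R$, then
$$(c_{i+1},c_{j+1})=\lim_k\,(T^{t_k}c_i,T^{t_k}c_j)\in R.$$
Therefore $(c_i,c_j)\in R$ whenever $0\le i<j$.

Let $z$ be a cluster point of the sequence $(c_i)$. Every neighborhood of $z$
contains two terms $c_i,c_j$ with $i<j$, so $(z,z)\in R$. The orbit of $z$ is
dense, so $(x,x)\in R$.
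\end{proof}

\begin{lem}\label{enter}
Suppose that $\by\lt x^{[d]}$ for every $\by\in W$. If $\cor c\in\Q^{[d]}$,
then $\cor c\lt x^{[d]}$.
\end{lem}

\begin{proof}
Choose $z_k\in X$ and $(\bn_k,s_k)\in\Z^{d-1}\times\Z$ such that
$$T^{(\bn_k,s_k)}z_k^{[d]}=(\bu_k,\bv_k)\to\cor c.$$
Here $\bu_k\to x^{[d-1]}$ and $\bv_k\to(x,\ldots,x,c)$ in $X^{[d-1]}$. The
orbit of $x$ is dense, so \eqref{top} with $a=b=x$ shows that
$\bw_k=(x^{[d-1]},z_k^{[d-1]})$ lies in $W$. Putting
$\bb_k=T^{\bn_k}x^{[d-1]}$, we get
$$(\bb_k,\bu_k)=T^{(\bn_k,0)}\bw_k\in W,\qquad
(\bb_k,\bv_k)=T^{(\bn_k,s_k)}\bw_k\in W.$$
If $\bb$ is a limit point of $(\bb_k)$, then $W$ contains both
$$\by=(\bb,x,\ldots,x,x)\quad\text{and}\quad\by'=(\bb,x,\ldots,x,c).$$

By hypothesis there are $\bm_k\in\Z^d$ with $T^{\bm_k}\by\to x^{[d]}$. Put
$t_k=\bm_k\cdot[d]$. The last coordinate gives $T^{t_k}x\to x$, and we may
assume that $T^{t_k}c$ converges to some $c'$. As $\by'$ agrees with $\by$
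outside the last coordinate, $T^{\bm_k}\by'\to\cor{c'}$. So $\cor{c'}\in W$.
On the other hand, \eqref{top} gives
$T^{(0,\ldots,0,t_k)}\cor c\to\cor{c'}$. Thus
$\cor c\lt\cor{c'}\lt x^{[d]}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
We use induction on $d$. For $d=1$ the theorem says that $(x,y)\lt(x,x)$,
which holds because the orbit of $y$ is dense. Let $d\ge2$, and assume the
theorem in dimension $d-1$ for all points of $X$.

Given $\bx\in\Q^{[d]}[x]$, flatten $L_1,L_2,\ldots,L_d$ in turn. By
Lemma~\ref{flatten}(1) and (3), the resulting point is constant on each of
these faces. They all contain $\emptyset$, and they cover every vertex except
$[d]$. Hence
\begin{equation}\label{corner}
\bx\lt\cor c\quad\text{for some }c\in X.
\end{equation}

If $\bx\in W$, then $\cor c\in W$, and Lemma~\ref{return} gives
$\bx\lt x^{[d]}$. This verifies the hypothesis of Lemma~\ref{enter}. For an
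arbitrary $\bx\in\Q^{[d]}[x]$, the corner in \eqref{corner} lies in
$\Q^{[d]}$, and Lemma~\ref{enter} now gives $\bx\lt x^{[d]}$. \qed

\section{Lifting $\RP^{[d]}$ from factors to extensions}\label{sec-lift}

We flatten the upper faces instead of the lower ones. This can be done without
changing the image of the parallelepiped in $Y$.

\begin{proof}[Proof of Theorem \ref{lifting}]
The inclusion $(\pi\times\pi)(\RP^{[d]}(X))\subset\RP^{[d]}(Y)$ follows from
the uniform continuity of $\pi$. Let $(y_1,y_2)\in\RP^{[d]}(Y)$ and
$\pi x_1=y_1$, and consider
$$A=\{\bx\in\Q^{[d+1]}(X):\ x_\emptyset=x_1\text{ and }
\pi x_\ep=y_2\text{ for all }\ep\ne\emptyset\}.$$
By Theorem~\ref{main2} there are $\bn_k\in\Z^{d+1}$ with
$T^{\bn_k}y_1^{[d+1]}\to(y_1,y_2,\ldots,y_2)$. Any limit point of
$T^{\bn_k}x_1^{[d+1]}$ belongs to $A$, so $A$ is nonempty.

Let $\bz$ be obtained from $\bx\in A$ by flattening $U_j$. We claim that
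$\bz\in A$. By (P1), $\bz\in\Q^{[d+1]}[x_1]$. For $\ep\in U_j$ we have
$\pi z_\ep=\pi x_{\{j\}}=y_2$. For nonempty $\ep\in L_j$ we have
$(x_\ep,x_{\ep\cup\{j\}})\in R_\pi$, so Lemma~\ref{flatten}(2) gives
$\pi z_\ep=\pi z_{\ep\cup\{j\}}=y_2$. This proves the claim.

Now start from a point of $A$ and flatten $U_1,\ldots,U_{d+1}$ in turn. The
result is a point of $A$ which is constant on each of these faces. They all
contain $[d+1]$, and they cover every vertex except $\emptyset$. So the point
is $(x_1,x_2,\ldots,x_2)$ with $\pi x_2=y_2$, and $(x_1,x_2)\in\RP^{[d]}(X)$
by Theorem~\ref{main2}.
\end{proof}

\section{A combinatorial consequence and other actions}\label{sec-appl}

\subsection{A combinatorial consequence}
A set $B\subset\Z^d$ is \emph{syndetic} if finitely many of its translates
cover $\Z^d$. The following result of \cite{SY} now has an elementary proof as
well.

\begin{prop}
Let $(X,T)$ be minimal, let $V$ be an open neighborhood of $x\in X$, and put
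$S=\{n\in\Z:T^nx\in V\}$. For every $d\ge1$ the set
$$B=\{\bn\in\Z^d:\bn\cdot\ep\in S\text{ for all }\ep\subset[d]\}$$
is syndetic.
\end{prop}

\begin{proof}
By Theorem~\ref{main1}, the open sets $(T^{\bm})^{-1}V^{[d]}$, $\bm\in\Z^d$,
cover the compact set $\Q^{[d]}[x]$. Take a finite subcover, indexed by
$K\subset\Z^d$. For each $\bn$ there is $\bm\in K$ with
$T^{\bm}T^{\bn}x^{[d]}\in V^{[d]}$, which means that $\bn+\bm\in B$.
\end{proof}

\subsection{Abelian groups and commutative semigroups}
Let $(G,+)$ be a commutative semigroup acting on a compact Hausdorff space $X$
by continuous maps $T^n$, $n\in G$. The action is minimal if all orbits are
dense, and a set is invariant if each $T^n$ maps it into itself. Define
$\RP^{[d]}$ as in Definition~\ref{def-RP}, with $\bn\in G^d$ and with
neighborhoods of $x$, $y$ and $\Delta_X$ in place of $\delta$.

The next theorem contains the case of abelian groups, due to Shao and Ye
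\cite[Section 7]{SY}. For semigroups the case $d=1$ is proved in \cite{BDGL},
where an extension to higher order is anticipated.

\begin{thm}\label{semigroup}
For every minimal action of a commutative semigroup on a compact Hausdorff
space and every $d\ge1$, the relation $\RP^{[d]}$ is a closed invariant
equivalence relation. It lifts through factor maps as in
Theorem~\ref{lifting}, and $X/\RP^{[d]}$ is distal.
\end{thm}

\begin{proof}
Adjoin to $G$ an identity $0$ acting trivially. This does not change
$\RP^{[d]}$: if $x\ne y$ and the neighborhoods are small, the condition for
$\ep=\{i\}$ rules out $n_i=0$.

The proofs of Lemma~\ref{criterion} and of
Theorems~\ref{main1}--\ref{lifting} never subtract exponents or invert a map.
They therefore apply with $G$ in place of $\Z$, and with nets in place of
sequences. The only step to be reworded is the diagonal argument in
Lemma~\ref{return}. There we use the compactness of $X^X$ to pass to a subnet
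along which $T^{t_k}$ converges pointwise to a map $p$, and we put $c_i=p^ix$.

Finally, let $(x,y)$ be proximal. By minimality there is a net $(t_k)$ with
$T^{t_k}x\to y$ and $T^{t_k}y\to y$. Start from
$(x^{[d]},y^{[d]})\in\Q^{[d+1]}$, apply $T^{t_k}$ on $U_1$ and pass to the
limit, and then do the same on $U_2,\ldots,U_d$. The result is
$(x,y^{[d+1]}_*)$, so $(x,y)\in\RP^{[d]}$. By the lifting property, the
relation $\RP^{[d]}$ of the quotient $X/\RP^{[d]}$ is trivial. Hence the
quotient has no proximal pairs off the diagonal.
\end{proof}

\end{document}
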